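\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title[Critical regularity for a forced discontinuous oscillator]{The critical regularity for the boundedness of solutions of a forced discontinuous oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how regular a periodic forcing $p$ must be for all solutions of $\ddot x+\sgn(x)=p(t)$ to be bounded. The mean $a$ of $p$ has to satisfy $|a|<1$, and no other restriction on the size of $p$ is needed. If $a$ is rational, integrability of $p$ suffices. If $a$ is irrational, the critical exponent is $1/2$ in both the H\"older and the Sobolev scale. All solutions are bounded when $p\in H^{1/2+\delta}$ for some $\delta>0$, whereas a generic forcing that is H\"older continuous of every order less than $1/2$ has a solution tending to infinity.
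\end{abstract}

\maketitle

\section{Introduction}

Littlewood \cite{Li} asked whether all solutions of $\ddot x+g(x)=p(t)$ are bounded when $p$ is periodic and $g$ is a restoring force. Morris \cite{Mo} answered positively for $g(x)=2x^3$ and any continuous $p$. Dieckerhoff and Zehnder \cite{DZ} treated polynomial forces with smooth periodic coefficients, and Lai \cite{La} has recently found the exact regularity that those coefficients need.

This paper concerns the discontinuous oscillator
\begin{equation}\label{eq}
\ddot x+\sgn(x)=p(t).
\end{equation}
Let $a$ be the mean of $p$. Engui\c ca and Ortega \cite{EO} found infinitely many bounded solutions for bounded $p$ with $|a|<1$. Boundedness of all solutions is known in two cases. Novaes and Silva \cite{NS} proved it for integrable $p$ with $a=0$, by exhibiting tori of periodic solutions. M-Seara, Silva and Villanueva \cite{MSV} proved it for forcings $\varepsilon p$ with $p$ analytic and $\varepsilon$ small, by applying KAM theory to the impact map. They also indicated that their method should extend to finitely differentiable $p$.

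Our main result, Theorem A, removes the smallness assumption and replaces analyticity by slightly more than half a derivative. It also shows that the exponent $1/2$ cannot be lowered for any irrational mean, while rational means require no regularity. In particular, the analogue of Morris' theorem for \eqref{eq} holds exactly when $a\in\mathbb Q\cap(-1,1)$. We do not decide the borderline classes $C^{1/2}$ and $H^{1/2}$.

Instead of the impact map we use a section on which the dynamics has an explicit generating function, whose potential is a third primitive of $p-a$. The resulting twist map has two more derivatives than $p$. An invariant circle with prescribed frequency requires three derivatives of the map \cite{He}. We save half a derivative by letting the frequency depend on $p$ and proving that, for most frequencies, sums of the perturbation along orbits have square-root cancellation. Averaging over the frequency also gains half a derivative in \cite{La}, where it is applied within one period of the forcing.

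For the converse, a single forcing must destroy every invariant circle of large energy, however irregular the circle is. Herman \cite{He} destroyed all circles of an integrable map by potentials small in $C^{3-\delta}$. Here the potential has almost $7/2$ derivatives, and it acts with opposite signs at consecutive impacts, so that its effects can cancel. We choose it at random. The guiding heuristic is as follows. If $p\in C^\alpha$, an orbit with $1/r$ impacts at mutual distance $r$ sees its second variation fluctuate by $r^{1+\alpha}r^{-1/2}$. On an invariant circle the second variation is nonnegative, and is $O(r)$ for slow deformations. These facts conflict when $\alpha<1/2$. Most of the proof consists in finding a suitable orbit on an arbitrary circle.

Section~\ref{main} states Theorem A and derives it from Proposition~\ref{dich} and Theorems B and C. Section~\ref{kam} proves Theorem B. Sections~\ref{tubes} and~\ref{destr} prove Theorem C, and Section~\ref{last} proves Proposition~\ref{dich}.

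\section{Main results}\label{main}

After rescaling $t$ and $x$, the period is $1$. Put $\T=\R/\Z$. Solutions are taken in the sense of Filippov, and are called bounded if $|x|+|\dot x|$ is bounded. Let $\mathcal X_a$ be the set of functions of mean $a$ in the Fr\'echet space $\bigcap_{\alpha<1/2}C^\alpha(\T)$.

\begin{thmA}
Let $p\in L^1(\T)$ have mean $a$.
\begin{enumerate}
\item[(i)] If $|a|\ge1$, then \eqref{eq} has unbounded solutions.
\item[(ii)] If $|a|<1$ and $a$ is rational, all solutions are bounded.
\item[(iii)] If $|a|<1$ and $p\in H^{1/2+\delta}(\T)$ for some $\delta>0$, all solutions are bounded.
\item[(iv)] If $|a|<1$ and $a$ is irrational, then for all $p$ in a residual subset of $\mathcal X_a$ some solution satisfies $|x(t)|+|\dot x(t)|\to\infty$ as $t\to+\infty$.
\end{enumerate}
\end{thmA}

Since $C^\alpha\subset H^\beta$ for $\beta<\alpha$, the threshold is $1/2$ in both scales. For the forcings $\varepsilon p$ of \cite{MSV}, all solutions are bounded if and only if $|\varepsilon a|<1$.

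Let $Q$ be periodic with $Q'''=p-a$, and put $P=Q'\in C^1(\T)$. The function $u=x-P$ satisfies $\ddot u=a-\sgn(x)$. If $a\ge1$ and $u(0),\dot u(0)$ are large and positive, then $\dot u$ never decreases. The case $a\le-1$ is symmetric, so (i) holds. From now on $|a|<1$.

Along a solution of large amplitude the zeros of $x$ are transversal, because at such a zero $u$ is bounded and $|\dot u|$ is large. They alternate with the zeros $s_j$ of $\dot u$; call them $t_j\in(s_j,s_{j+1})$. Let $\sigma_j=(-1)^j$ be the sign of $x(s_j)$, and put
\[
g_j=1-\sigma_ja,\qquad \lambda_j=g_j/2,\qquad b=(1-a^2)/2,\qquad w_j=|\dot u(t_j)|.
\]
On $[t_{j-1},t_j]$ we have $\ddot u=-\sigma_jg_j$, so $E_j=\dot u^2/2+\sigma_jg_ju$ is constant there. From $w_j=g_j(t_j-s_j)=g_{j+1}(s_{j+1}-t_j)$ and $u(t_j)=-P(t_j)$ we get
\begin{equation}\label{rel}
\begin{aligned}
t_j&=\lambda_js_j+(1-\lambda_j)s_{j+1}, & w_j&=b(s_{j+1}-s_j),\\
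E_j&=w_j^2/2-\sigma_jg_jP(t_j), & E_{j+1}&=w_j^2/2+\sigma_jg_{j+1}P(t_j).
\end{aligned}
\end{equation}
Thus $E_j=-\partial_1L_j(s_j,s_{j+1})$ and $E_{j+1}=\partial_2L_j(s_j,s_{j+1})$, where
\begin{equation}\label{L}
L_j(s,s')=\frac{b^2}{6}(s'-s)^3+2\sigma_jQ\bigl(\lambda_js+(1-\lambda_j)s'\bigr).
\end{equation}

Let $X=\T\times\Z_2$, where the second factor records the parity of $j$. Take an integer $A\ge\|P\|_{C^1}+2$ and a large $E_*=E_*(a,A)$. The map $F:(s_j,E_j)\mapsto(s_{j+1},E_{j+1})$ is defined on $X\times[E_*,\infty)$. There $\partial_{11}L_j$, $\partial_{22}L_j$ and $-\partial_{12}L_j$ all equal $bw_j+O(A)$, so $F$ and $F^2$ are exact symplectic twist maps. An \emph{invariant circle} is an $F$-invariant pair of essential simple closed curves, one for each parity.

We use Birkhoff's theorem \cite[Vol.~1, Ch.~I]{He}, \cite[\S13.2]{KH}. It states that the essential invariant curves of a $C^1$ exact twist map are Lipschitz graphs, with locally uniform constant, and that if $\{c\le E\le c'\}$ contains no such curve, some orbit goes from $E<c$ to $E>c'$. It applies to $F^2$ once $L_j$ is modified to be integrable well below the level $E_*$.

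\begin{proposition}\label{dich}
If $\{E\ge c\}$ contains an invariant circle for every $c$, all solutions of \eqref{eq} are bounded. Otherwise some solution satisfies $|x|+|\dot x|\to\infty$ as $t\to+\infty$.
\end{proposition}

\begin{thmB}
If $p\in H^{1/2+\delta}$ with $\delta>0$, then $\{E\ge c\}$ contains an invariant circle for every $c$.
\end{thmB}

For the opposite direction, fix a smooth $Q_0$, a number $\varepsilon>0$ and $\kappa\in(1,3/2)$. Let $\psi$ be smooth, supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. For dyadic $\ell\le1/8$, $c\in\ell\Z/\Z$ and $d\in\{0,1,2\}$, let $\psi_{\ell,c,d}$ be the periodization of $((t-c)/\ell)^d\psi((t-c)/\ell)$. With independent standard Gaussian variables $\xi_{\ell,c,d}$, set
\begin{equation}\label{rand}
Q=Q_0+\varepsilon\sum_{\ell,c,d}\ell^{2+\kappa}\xi_{\ell,c,d}\,\psi_{\ell,c,d},\qquad p=a+Q'''.
\end{equation}
Almost surely $|\xi_{\ell,c,d}|\le\log(1/\ell)$ for all small $\ell$. Hence $p$ has modulus of continuity $O(r^{\kappa-1}\log(1/r))$.

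\begin{thmC}
Let $a$ be irrational and let $p$ be given by \eqref{rand}. Almost surely there is no invariant circle in $\{E\ge E_*\}$.
\end{thmC}

We now conclude the proof of Theorem A. If $a$ is rational, there are arbitrarily large $w$ with $2w/(1\pm a)\in\Z$. For any $t_0$, the choice $w_j=w$, $t_j=t_{j-1}+2w/g_j$ solves \eqref{rel}, because $P(t_j)$ is constant. These orbits form an invariant circle, which for $a=0$ is that of \cite{NS}. So (ii) follows from Proposition~\ref{dich}, and (iii) follows in the same way from Theorem B.

For integers $A,m$, let $\mathcal C_{A,m}$ consist of the continuous $p$ of mean $a$ with $\|P\|_{C^1}\le A-2$ that have an invariant circle in $\{E_*(a,A)\le E\le m\}$. By the Arzel\`a--Ascoli theorem this set is closed in $C^0$. Any nonempty open subset of $\mathcal X_a$ contains all smooth functions of mean $a$ in some $C^\alpha$ ball with smooth centre, where $\alpha<1/2$. Theorem C, with $\kappa>1+\alpha$ and $\varepsilon$ small, gives a point of this ball outside $\mathcal C_{A,m}$, and mollification gives a smooth one. Thus each $\mathcal C_{A,m}\cap\mathcal X_a$ is nowhere dense, and (iv) follows from Proposition~\ref{dich}. \qed

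\section{Invariant circles for rough forcing: Proof of Theorem B}\label{kam}

We use the Lagrangian form of KAM theory, as in \cite{LM}, with analytic approximation. Assume $\delta<1/2$. Fix $\eta>0$ small compared with $\delta$, then $N_0$ large, then $W$ large. In exponents $C\eta$ the constant is absolute; other constants may depend on $a$ and $\eta$. Let $N_n=N_0^{(1+\eta)^n}$. The function $V=2Q/(b^2W)$ is small in $H^{7/2+\delta}$. Let $V_n$ be its Fourier truncation to $|k|\le N_n$, and $V_{-1}=0$. We approximate $L_j/(b^2W)$ by
\[
L_j^{(n)}(s,s')=\frac{(s'-s)^3}{6W}+\sigma_jV_n\bigl(\lambda_js+(1-\lambda_j)s'\bigr).
\]

Put $\tau=1+\eta$. Let $\Omega$ be the set of $\omega\in[W,W+1]$ with $\operatorname{dist}(2k\omega,\Z)\ge\gamma k^{-\tau}$ for all $k\ge1$, where $\gamma$ is chosen so that $|\Omega|\ge1/2$. For a function $\phi=(\phi_j)$ on $X$ write $\nabla\phi_j(\theta)=\phi_{j+1}(\theta+\omega)-\phi_j(\theta)$, and let $\|\phi\|_\rho$ be its supremum on $|\operatorname{Im}\theta|<\rho$. The eigenvalues of $\nabla$ are $\pm e^{2\pi ik\omega}-1$. By R\"ussmann's estimate \cite{Ru}, $\nabla$ can be inverted on analytic functions of mean zero, and $\|\phi\|_{\rho-d}\le Cd^{-\tau}\|\nabla\phi\|_\rho$.

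A \emph{frame} of width $\rho\le1/N_n$ for $L=L^{(n)}$ is a pair $h=(h_0,h_1)$ of real analytic lifts of circle maps with $\|h-\id\|_\rho,\|h'-1\|_\rho\le1/10$. Set
\[
L^h_j(\theta,\theta')=L_j(h_j(\theta),h_{j+1}(\theta')),\qquad y=\theta'-\theta-\omega,\qquad\Theta=-\partial_{12}L^h .
\]
Then $|\Theta-1|\le1/2$ when $\theta,\theta'$ are in the strip and $|y|\le\rho$. We write $\equiv$ for equality modulo terms $\phi_{j+1}(\theta')-\phi_j(\theta)+cy+c'$, which do not affect orbits. Suppose that $\Pi(\theta,y)$ satisfies $\|\Pi(\cdot,0)\|_\rho\le A_0$ and $\|\partial_y\Pi(\cdot,0)\|_\rho\le A_1$. Solving $\nabla\phi=\Pi(\cdot,0)-c'$ gives
\begin{equation}\label{red}
\Pi\equiv e(\theta)y+O(y^2),\qquad\|e\|_{\rho-d}\le A_1+Cd^{-1-\tau}A_0 .
\end{equation}
The frame is \emph{exact} if $L^h\equiv O(y^2)$. The sequences $s_j=h_j(\theta+j\omega)$ are then orbits, and they fill an invariant circle $\Gamma_\omega$.

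\begin{lemma}\label{newton}
Let $h$ satisfy the frame inequalities with $1/20$ in place of $1/10$. Suppose that $L^h\equiv e(\theta)y+O(y^2)$ and $\beta=\|e\|_\rho\le c\rho^{1+\tau}$, with $c$ small. Then there is an exact frame $h\circ(\id+v)$ of width $\rho/2$ with
\[
\|\nabla v\|_{\rho/2}\le C\beta,\qquad\|v\|_{\rho/2}+\rho\|v'\|_{\rho/2}\le C\rho^{-\tau}\beta .
\]
\end{lemma}

\begin{proof}
A function that is $O(y^2)$ and is annihilated by $\partial_{12}$ vanishes. Therefore
\begin{equation}\label{M}
L^h\equiv M(\theta,y)=\int_\theta^{\theta+y}e+\int_\theta^{\theta+y}\!\int_\theta^{z'}\Theta(z,z'+\omega)\,dz\,dz'.
\end{equation}
Let $\Theta_0(\theta)=\Theta(\theta,\theta+\omega)$. Subtract from $e$ a constant of size at most $\beta$ so that $e/\Theta_0$ has mean zero, and solve $\nabla v=-e/\Theta_0$. Then $\|v\|_{\rho-d}\le Cd^{-\tau}\beta$. Provided $\beta\le cd^{1+\tau}$, Cauchy's estimate gives, on the strip of width $\rho-2d$,
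\[
M(\theta+v,\nabla v)=O(\beta^2),\qquad \partial_yM(\theta+v,\nabla v)=e+\Theta_0\nabla v+O(d^{-1-\tau}\beta^2).
\]
By \eqref{red}, the frame $h\circ(\id+v)$ has error at most $Cd^{-1-\tau}\beta^2$ on width $\rho-3d$. Iterate with $d=2^{-k}\rho/12$, $k\ge0$. The errors decrease quadratically, and summing the corrections gives the bounds.
\end{proof}

\begin{lemma}\label{sqrt}
Let $\rho$ be small, and suppose that one Lagrangian $L^{(m)}$ has an exact frame of width $\rho$ for each $\omega\in\Omega'\subset\Omega$. Let $D$ be a real trigonometric polynomial with frequencies $\rho^{-1-\eta}\le|k|\le\rho^{-1-3\eta}$ and $\|D\|_{L^2}\le\Delta$, where $\rho^{10}\le\Delta\le\rho^2$. Put $S_T=\sum_{0\le j<T}\sigma_jD(t_j)$, a function of the initial point of an orbit of $L^{(m)}$. For $\omega\in\Omega'$ outside a set of outer measure $\rho^\eta$,
\[
\int_{\Gamma_\omega}|S_T|^2\,d\theta\le\rho^{-C\eta}T\Delta^2\qquad\text{for all dyadic }T\le1/\rho .
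\]
\end{lemma}

\begin{proof}
Near $\Gamma_\omega$ use the canonical coordinates $(\theta,I)$ defined by \eqref{M} with $e=0$. In them the map is $(\theta,I)\mapsto(\theta+\omega+I/\Theta_0,I)+O(I^2/\rho)$. Hence, for complex data with $|\operatorname{Im}\theta|\le\rho/4$ and $|I|\le c\rho/j$,
\begin{equation}\label{it}
\theta_j=\theta+j\omega+I\sum_{i<j}\Theta_0(\theta+i\omega)^{-1}+O(j^2|I|^2/\rho).
\end{equation}
Consider the distance $\max_{0\le j\le T}|s_j-s'_j|$. By \eqref{it}, a ball of radius $r\le c\rho$ centred on some $\Gamma_\omega$ lies between two coordinate boxes with sides comparable to $r$ and $r/T$. Let $U(T,r)$ be the union of these balls, and choose a maximal $r$-separated set of centres. The corresponding balls of radius $2r$ cover $U(T,r)$. Comparing areas shows that those of radius $Cr$ have bounded overlap.

Take $r$ to be a small fixed multiple of $\rho$. For each centre use the rescaled coordinates $(\theta/\rho,IT/\rho)$, and a smooth cutoff $\chi\ge0$ equal to $1$ on the ball of radius $2r$ and supported in that of radius $Cr$. The functions $t_j/\rho$ have bounded derivatives of all positive orders. If $j-i\ge2$, the Jacobian of $(t_i/\rho,t_j/\rho)$ is comparable to $(j-i)/T$, by \eqref{it}.

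Let $K\asymp\rho^{-\eta/10}$ be dyadic, $T\ge K^2$ and $j-i\ge T/K$. In $\int\chi D(t_i)D(t_j)$, integrate by parts repeatedly along the level curves of $t_i$. Each step gains a factor $K^2\rho^\eta$, so the integral is $O(\rho^{200})$. Split $S_T$ into $K$ blocks. Products of non-adjacent blocks are thus negligible, and preservation of area gives
\[
\int_{U(T,r)}|S_T|^2\le CK\int_{U(T/K,Cr)}|S_{T/K}|^2+\rho^{100}.
\]
For $T\le K^2$ the left side is at most $CT^2\Delta^2$. After $O(1/\eta)$ steps we get $\int_{U(T,r)}|S_T|^2\le CK^2T\Delta^2$, if $r/\rho$ is small enough.

In the rescaled coordinates, $S_T$ is holomorphic and bounded by $\exp(C\rho^{-3\eta})$ on a fixed polydisc. On a smaller one it is within $\rho^{100}$ of a polynomial of degree at most $\rho^{-4\eta}$. The supremum of a polynomial of degree $n$ on a rectangle is at most $Cn^2$ times its root mean square there. Consequently
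\begin{equation}\label{sup}
\sum_B|B|\sup_B|S_T|^2\le\rho^{-C\eta}T\Delta^2,
\end{equation}
where $B$ runs over the covering balls.

Finally, suppose that the strips $|I|\le\rho^{2+2\eta}$ around $\Gamma_\omega$ and $\Gamma_{\omega'}$ meet. By \eqref{it}, some orbit on $\Gamma_{\omega'}$ has $|\theta_{2k}-\theta_0-2k\omega|<\gamma k^{-\tau}$ for all $k\le1/\rho$. So no fraction with denominator at most $1/\rho$ separates $2\omega$ from $2\omega'$. The last two convergents of $2\omega$ with such denominators then give $|\omega-\omega'|<\rho^{2-4\eta}$. Hence the strips belonging to a $\rho^{2-4\eta}$-separated set of frequencies are disjoint. For such a set, \eqref{sup} gives
\[
\rho^{2+2\eta}\sum_\omega\int_{\Gamma_\omega}|S_T|^2d\theta\le\rho^{-C\eta}T\Delta^2 .
\]
Apply this to a maximal separated set of frequencies that violate the conclusion with a larger $C$, and sum over dyadic $T$.
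\end{proof}

\begin{proof}[Proof of Theorem B]
We construct exact frames $h^n$ for $L^{(n)}$, of width $\rho_n=1/N_{n+1}$, starting from $h^{-1}=\id$. At each step Lemma~\ref{newton} is applied with error $\beta_n\le N_n^{-2-\delta/2}$. For $n\le3$ this bound holds on all of $\Omega$, since $V$ is small.

Let $n>3$, $N=N_n$ and $D=V_n-V_{n-1}$. Apply Lemma~\ref{sqrt} to the frames $h^{n-3}$, with $\rho=1/N_{n-2}$ and $\Delta=N_{n-1}^{-7/2-\delta}$, and discard the exceptional frequencies. By the triangle inequality its conclusion extends to dyadic $T\le CN_{n+1}^\tau$, with a larger $C$.

Let $\Pi(\theta,y)$ be $L^{(n)}-L^{(n-1)}$ in the frame $h^{n-3}$, and solve $\nabla\phi=\Pi(\cdot,0)-c'$. The function $\Pi(\cdot,0)$ is bounded on width $1/N$, so its modes $|k|>N_{n+1}$ contribute $O(N^{-100})$ to $\|\phi\|_{10\rho_n}$. Among the other modes, at most $N^{1+C\eta}/T$ have a divisor of size comparable to $1/T$. On these, $S_T$ acts as a multiplier of size at least $cT$. The Cauchy--Schwarz inequality gives
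\[
\|\phi\|_{10\rho_n}\le\sum_{T\text{ dyadic}}\Bigl(\frac{N^{1+C\eta}}T\Bigr)^{1/2}\|S_T\|_{L^2(\Gamma_\omega)}+O(N^{-100})\le N^{-3-\delta+C\eta}.
\]
Also $\sum|k||\hat D_k|\le N^{-2-\delta+C\eta}$. So $\Pi$ is equivalent to a function that vanishes at $y=0$ and whose $y$-derivative is at most $N^{-2-\delta+C\eta}$ for $|\operatorname{Im}\theta|\le5\rho_n$, $|y|\le\rho_n$.

By induction $h^{n-1}=h^{n-3}\circ(\id+v)$ with $|\nabla v|\le N^{-2+C\eta}$. In the frame $h^{n-1}$ we can therefore use \eqref{red} with $A_1=N^{-2-\delta+C\eta}$ and $A_0=N^{-4-\delta+C\eta}$. This gives $\beta_n\le N^{-2-\delta+C\eta}\le N^{-2-\delta/2}$ on width $2\rho_n$, and completes the step.

The $n$th correction has $C^1$ norm at most $N_n^{-\delta/2+C\eta}$. So the frame inequalities persist, and $h^n$ converges in $C^1(\R)$. The discarded frequencies have total outer measure less than $1/2$. For any remaining $\omega$, the limit gives an invariant circle of $F$ on which $E\asymp W^2$.
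\end{proof}

\section{Pairs of orbits on an invariant circle}\label{tubes}

In this section and the next, $Q$ is given by \eqref{rand} and $\Gamma\subset\{E\ge E_*\}$ is an invariant circle. Constants may depend on $Q$ and $\Gamma$.

By Birkhoff's theorem, two orbits $s,s'$ on $\Gamma$ are ordered, say $v_j=s_j'-s_j>0$. We call the pair a \emph{tube}, with intervals $I_j=[t_j,t_j']$. Subtracting the equations of the two orbits gives $1/3\le v_{j+1}/v_j\le3$. Hence $|I_j|\asymp v_j$, and $t_j\mapsto t_{j+1}$ defines a bi-Lipschitz homeomorphism $f$ of $X$. Let $\omega$ be the rotation number of $f^2$. The points $t_j$ are the \emph{sites} of the orbit. Distances between sites are measured in $\T$, regardless of parity.

If $\omega$ is irrational, let $\mu$ be the invariant measure with mass one on each component of $X$, and $\bar\mu$ its projection to $\T$. The \emph{mass} of a tube is $\mu(I_j)$. Let $m/q$ be a convergent of $\omega$, and $q^+$ the next denominator. Among $2q$ consecutive sites, any two of the same parity are separated by $\mu$-mass greater than $1/2q$. The \emph{closing intervals} $K_j$, with endpoints $t_j$ and $t_{j+2q}-m$, have mass less than $1/q^+$. Any $2q^+$ consecutive ones have disjoint interiors in $X$.

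Fix an integer $W$ nearest to $\omega/2$. A \emph{configuration} is a sequence $(s_j)$ with $|s_{j+1}-s_j-W|\le10$. Its sites are defined by \eqref{rel}, and its action is $\mathcal A=\sum L_j(s_j,s_{j+1})$. The Hessian of the action is
\begin{equation}\label{H}
H(z)=\sum_j\bigl[bw_j(z_{j+1}-z_j)^2+2\sigma_jQ''(t_j)\hat z_j^2\bigr],\qquad\hat z_j=\lambda_jz_j+(1-\lambda_j)z_{j+1}.
\end{equation}
Unless stated otherwise, $z$ vanishes at the ends of the segment considered.

Write $\Gamma$ as $E=G_j'(s)$. For a suitable constant $c_j$, the function
\[
\Lambda_j(s,s')=L_j(s,s')+G_j(s)-G_{j+1}(s')-c_j
\]
vanishes together with its gradient when $s'$ is the successor of $s$ on $\Gamma$. Since $\partial_{12}L_j<0$, it is nonnegative and comparable to the squared distance from $s'$ to that successor. Call $\sum\Lambda_j$ the \emph{cost} of a configuration. A \emph{class} consists either of the segments with given length, initial parity and endpoints, or of the \emph{loops} $s_{j+2q}=s_j+m$ with given $m,q$. Within a class, action and cost differ by a constant. So a configuration of cost at most $\Delta$ is a $\Delta$-\emph{minimizer}: its action is within $\Delta$ of the infimum over its class.

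\begin{lemma}\label{trans}
Suppose a tube has $\sum v_j\le\Sigma\le1/2$ on a segment. Let $\chi_j\in[0,1]$, with values in $\{0,1\}$ at the ends. The cost of $s+\chi v$ is at most
\[
C\sum v_jv_{j+1}(\chi_{j+1}-\chi_j)^2+C\Sigma^{2+\kappa}\log(1/\Sigma).
\]
If $\chi$ vanishes at both ends, the same bound holds for $H(\chi v)$. One can make $\chi$ pass between $0$ and $1$ in $T$ steps that contribute $O(\Sigma^2/T^3)$ to the sum.
\end{lemma}

\begin{proof}
Let $\mathcal R=\Sigma^{2+\kappa}\log(1/\Sigma)$. The costs of $s+\chi v$ and $s+(1-\chi)v$ add up to
\[
\mathcal A(s+\chi v)+\mathcal A(s+(1-\chi)v)-\mathcal A(s)-\mathcal A(s+v).
\]
Expand at $s+v/2$, where the Hessian with free ends is $\tilde H$. Odd terms cancel, leaving $\frac14[\tilde H(\zeta v)-\tilde H(v)]+O(\mathcal R)$ with $\zeta=2\chi-1$. The bracket equals
\[
\sum|\partial_{12}L_j|v_jv_{j+1}(\zeta_{j+1}-\zeta_j)^2+\sum(\zeta_j^2-1)v_j(\tilde Hv)_j .
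\]
Since $s$ and $s+v$ are orbits, $(\tilde Hv)_j=O(v_j^{1+\kappa}\log(1/v_j))$ at interior indices. This proves the first claim.

If $\chi$ vanishes at the ends, the cost of $s+\lambda\chi v$ is $\lambda^2H(\chi v)/2+c\lambda^3+O(\mathcal R)$ for $|\lambda|\le2$ and some $c$. It is nonnegative at $\lambda=2$, so its value at $\lambda=1$ is at least $H(\chi v)/4-O(\mathcal R)$.

For the last claim take increments of $\chi$ proportional to $1/(v_jv_{j+1})$, and use $\sum v_j^{-2}\ge T^3/\Sigma^2$.
\end{proof}

Even and odd sites enter the action with opposite signs. The next two lemmas limit the resulting cancellation. For a tube put
\[
\pi_j=\frac{P(t_j')-P(t_j)}{|I_j|},\qquad\zeta_j=\frac{w_j'-w_j}{|I_j|}.
\]

\begin{lemma}\label{ident}
For $0<|\vartheta|\le1$, with sums over $j_1\le j\le j_2$,
\[
\Bigl|\sum\sigma_j\pi_j|I_j|^{1+\vartheta}\Bigr|\ge|\vartheta|\sum\zeta_j^2|I_j|^{1+\vartheta}-C\bigl(|I_{j_1}|^{1+\vartheta}+|I_{j_2}|^{1+\vartheta}\bigr).
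\]
Almost surely, if $\omega$ is irrational and the tube has small enough mass, $\zeta_j^2$ may be replaced by a constant $c>0$.
\end{lemma}

\begin{proof}
Let $\bar w_j=(w_j+w_j')/2$ and $e_j=E_j'-E_j$. By \eqref{rel},
\begin{equation}\label{diff}
\begin{aligned}
v_j&=|I_j|(1-\zeta_j/g_j),& e_j&=|I_j|(\bar w_j\zeta_j-\sigma_jg_j\pi_j),\\
v_{j+1}&=|I_j|(1+\zeta_j/g_{j+1}),& e_{j+1}&=|I_j|(\bar w_j\zeta_j+\sigma_jg_{j+1}\pi_j).
\end{aligned}
\end{equation}
The two factors in parentheses on the left lie in $[1/3,3]$. Hence
\[
e_{j+1}v_{j+1}^\vartheta-e_jv_j^\vartheta=|I_j|^{1+\vartheta}\bigl(2\sigma_j\pi_j+\vartheta R_j\zeta_j^2\bigr),
\]
where $R_j\ge c\bar w_j-CA$, with constants depending only on $a$. Since $E_*$ is large, $R_j\ge2$. Summation proves the inequality.

Almost surely every level set of $Q''$ is countable. Indeed, an uncountable one has accumulation points in $k$ disjoint closed rational intervals, for any $k$, and $Q'''$ vanishes at them. Let $1<\kappa'<\kappa$. For each small $\ell$ these intervals then contain points of $\ell\Z$ at which the values of $Q''$ agree to within $\ell^{\kappa'}$. Those $k$ values have a bounded joint density. So the event has probability $O(\ell^{(k-1)\kappa'-k})$, which tends to zero when $k$ is large.

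It now suffices to find $T,c>0$ such that every tube of mass at most $c$ has $\max_{|j|\le T}|\zeta_j|\ge c$. Otherwise there are tubes whose masses tend to zero and with $\zeta_j\to0$ for each $j$. By \eqref{diff}, $|I_{j+1}|/|I_j|\to1$ and $\pi_{j+1}-\pi_j\to0$. A limit is either a wandering interval whose iterates have constant length, or an orbit on which $Q''$ is constant. The first is impossible. So is the second, because orbit closures are uncountable.
\end{proof}

\begin{lemma}\label{free}
Let $\omega$ be irrational and $0<|\vartheta|\le1$. There is $c_\vartheta>0$ with the following property. Consider a tube of mass less than $1/10q$ on at most $2q$ consecutive indices, where $q$ is a large denominator. Call $j$ \emph{heavy} if $\bar\mu(5I_j)\ge1/10q$, where $5I_j$ is the concentric dilation. Call $j$ \emph{free} if it is not heavy and, on one of the two orbits, site $j$ is at distance at least $c_\vartheta|I_j|$ from the other sites of the segment. Then the free, heavy and end indices together carry at least a fraction $c_\vartheta$ of $\sum|I_j|^{1+\vartheta}$.
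\end{lemma}

\begin{proof}
Suppose $j$ is neither heavy nor free. Sites of equal parity are separated by mass $1/2q$. So at most one other interval $I_i$ meets $5I_j$, and it has the opposite parity. Its endpoints are within $c_\vartheta|I_j|$ of those of $I_j$. These pairs $\{i,j\}$ are disjoint, and each contributes $O(c_\vartheta|I_j|^{1+\vartheta})$ to the signed sum in Lemma~\ref{ident}. That lemma gives the result for small $c_\vartheta$.
\end{proof}

\section{Destruction of all invariant circles: Proof of Theorem C}\label{destr}

We keep track only of exponents. All objects other than $Q$ and $\Gamma$ may depend on a parameter $N\in\{2,4,8,\dots\}$, which tends to infinity along a free ultrafilter. The \emph{exponent} of $B>0$ is $\lim\log B/\log N$, and $B$ is \emph{polynomial} if this is finite. We write $\preceq$, $\prec$ and $\approx$ for the relations $\le$, $<$ and $=$ between exponents. A set $Z$ is \emph{negligible} if its Lebesgue measure satisfies $|Z|\prec1$. A bound $B(t)\preceq B'$ holds \emph{typically} if $\{t:B(t)>N^\eta B'\}$ is negligible for every $\eta>0$. When a choice is possible with loss $N^\eta$ for every $\eta>0$, a diagonal argument gives one with no loss of exponent.

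\medskip\noindent{\bf Two consequences of randomness.}
Propositions~\ref{flat} and~\ref{soft} hold almost surely, simultaneously for all data and all ultrafilters. The first is a quantitative form of a convexity argument of Bernard and Contreras \cite{BC}. The second uses a shift of the potential, as in Wegner's estimate \cite{We}.

Call a class polynomial if its length is at most $N^C$ and its endpoints, if any, lie in $N^{-C}\Z$. Fix such a class, $d\in\{0,1\}$, and polynomial $\ell,\Delta,\varrho,B$ with $\ell$ dyadic. For distinct $c_1,\dots,c_k\in\ell\Z/\Z$ put
\[
\gamma(s)=(\gamma_{c_i}(s))_{i\le k},\qquad\gamma_c(s)=\sum_j\sigma_j\psi_{\ell,c,d}(t_j).
\]
The tuple is \emph{flat} if the vectors $\gamma(s)$, taken over the $\Delta$-minimizers with $|\gamma(s)|_\infty\le B$, have a convex hull containing a ball of radius $\varrho$.

\begin{proposition}\label{flat}
Let $U\subset\T$ be a dyadic interval. If for every fixed $k$ the proportion of flat $k$-tuples in $U$ is $\succeq\theta^k$, then $\Delta B\succeq\theta\varrho^2\ell^{2+\kappa}$.
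\end{proposition}

\begin{proof}
Fix a tuple and condition on all variables except $\xi=(\xi_{\ell,c_i,d})_i$. The action depends on $\xi$ through $2\varepsilon\ell^{2+\kappa}\langle\xi,\gamma(s)\rangle$. If $s,s'$ are $\Delta$-minimizers for $\xi,\xi'$ respectively, then
\[
\varepsilon\ell^{2+\kappa}\langle\xi-\xi',\gamma(s)-\gamma(s')\rangle\le\Delta .
\]
This inequality extends to the convex hulls. So if the tuple is flat for both values, with centres at distance at most $\varrho$, then $|\xi-\xi'|\le C\Delta\varrho^{-1}\ell^{-2-\kappa}$. The possible centres are covered by $C_k(B/\varrho)^k$ sets of diameter $\varrho$. Thus the tuple is flat with probability at most $C_k\beta^k$, where $\beta=\Delta B\varrho^{-2}\ell^{-2-\kappa}$.

Round the parameters to powers of two. Given $W$ and bounds on the exponents, there are at most $N^{C'}$ choices of data, with $C'$ independent of $k$. By Markov's inequality and the Borel--Cantelli lemma, the proportion of flat tuples is at most $N^{C'+1}\beta^k$ for large $N$. Let $k\to\infty$.
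\end{proof}

A \emph{window} of a tube, on a given range of indices, is an interval of $\T$ contained in one $I_j$ and disjoint from all the others.

\begin{corollary}\label{shat}
\textup{(a)} Fix a polynomial class and polynomial $\ell,\Delta$. Let $S$ be a proportion $\theta$ of the points of $\ell\Z$ in a dyadic interval. Suppose that each $c\in S$ has a $\Delta$-minimizer with one site within $\ell$ of $c$ and no other site within $3\ell$ of $c$, and that this minimizer comes within $3\ell$ of only $o(\#S)$ points of $S$. Then $\Delta\succeq\theta\ell^{2+\kappa}$.

\textup{(b)} If a tube of polynomial length has a window $U$ with $|U|$ polynomial, and has width at most $r$ at both ends, then $r^2\succeq|U|^{2+\kappa}$.
\end{corollary}

\begin{proof}
(a) Take $d=0$. For most $k$-tuples in $S$, the given minimizers realize $\gamma=0$ and each coordinate vector up to sign. Apply Proposition~\ref{flat} with $B=1$ and $\varrho=1/\log N$.

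(b) Take $\ell\asymp|U|/\log N$ and the orbits through the grid points in the middle of $U$. Move their endpoints to common points of $N^{-C}\Z$, with $C$ large. This costs $O(r^2+N^{-2C})$, and (a) applies.
\end{proof}

A segment is \emph{regular} if it has a positive Jacobi field with polynomial values. This means that $(HJ)_j=0$ at interior indices and $N^{-C}\le J_j\le N^C$.

\begin{proposition}\label{soft}
Consider a regular orbit segment $s_0,\dots,s_T$ and polynomial numbers $T$, $T_1$, $R$, $r\prec1$ and $n\succ n'\ge1$. Call $j$ \emph{soft} if $t_j$ is at distance at least $r$ from the other sites, and some $z$ supported in $(j-T_1,j+T_1)$ satisfies
\[
\hat z_j=1,\qquad H(z)+r^\kappa\|z\|_2^2\le1/R.
\]
If there is a set of $n$ soft indices with at most $n'$ among any $T_1$ consecutive indices, then $r^\kappa n^{3/2}R\preceq n'$.
\end{proposition}

\begin{proof}
Otherwise choose $K\succ1$ with $n/K\succ n'$ and $K^2n'\prec r^\kappa n^{3/2}R$. Relax the parameters by constant factors and round them to powers of two. Call a configuration \emph{bad} if it satisfies the hypotheses, whether or not it is an orbit. With $\delta=N^{-C}$ put
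\[
\mathcal V=\delta^{1-T}\int_{0\le s_0<1}\mathbf 1_{s\text{ bad}}\prod_{0<j<T}\Bigl(\mathbf 1_{|\partial_j\mathcal A|\le\delta/2}\,|\partial_{12}L_j|\Bigr)ds .
\]
The map $s\mapsto(s_0,s_1,\partial_1\mathcal A,\dots,\partial_{T-1}\mathcal A)$ is injective, with Jacobian $\prod|\partial_{12}L_j|$. So without the first indicator this expression is at most $20$. Regularity bounds the linearized dynamics polynomially. By Gronwall's inequality, for large $C$, all configurations whose image is within $\delta$ of that of our orbit are bad. Hence $\mathcal V\ge\delta^2$.

Take a dyadic $\ell\in[r/20,r/10]$. We show that $\mathcal V$ has expectation $O(e^{-K})$ on the event that $\|P\|_{C^1}\le A-2$ and all $|\xi_{\ell,c,d}|\le\log(1/\ell)$. The Borel--Cantelli lemma, over the polynomially many choices of parameters, then gives a contradiction.

Fix $s$. For each site at distance at least $r$ from the others, take the nearest $c\in\ell\Z$. Let $\xi_j$ be the component of $(\xi_{\ell,c,1},\xi_{\ell,c,2})$ in the direction that leaves $Q'(t_j)$ unchanged. These are independent standard Gaussian variables; condition on everything else. Changing $\xi_j$ changes $Q''(t_j)$ at a rate comparable to $r^\kappa$, and changes no other value $Q'(t_i)$ or $Q''(t_i)$. There are at most $1/r$ such sites. So on the box $|\xi_j|\le2\log(1/\ell)$, the numbers $\partial_j\mathcal A$ are constant, the Jacobian varies by a factor $1+o(1)$, and $H(z)$ varies by $O(r^\kappa\|z\|_2^2\log N)$. By Fubini's theorem it suffices to show that $s$ is bad on a part of the box of probability at most $e^{-K}$.

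If $s$ is bad at one point of the box, fix the corresponding $n$ indices. They are soft throughout the box, up to a factor $C\log N$ in $R$. Divide them into $K$ consecutive groups of equal size. For a group $G$, let $\lambda_G$ be the infimum of $H(z)/\sum_{j\in G}\hat z_j^2$ over $z$ supported strictly between the first and last indices of $G$. The variables $\lambda_G$ are independent. We claim that whenever $s$ is bad,
\begin{equation}\label{lam}
0\le\lambda_G\preceq K^2n'/(n^2R).
\end{equation}

Indeed, $H(\chi J)=\sum|\partial_{12}L_i|J_iJ_{i+1}(\chi_{i+1}-\chi_i)^2\ge0$. By the Cauchy--Schwarz inequality, softness of $j$ implies $\sum_{|i-j|\le T_1}(J_iJ_{i+1})^{-1}\succeq R/J_j^2$. By pigeonholing, $J_j$ is within a factor two of one value $J_*$ at $m\succeq n/K$ indices of $G$. Let $\chi=1$ across the middle third of these. Let it fall to zero across each outer third, with increments proportional to $(J_iJ_{i+1})^{-1}$. Each outer third contains $\succeq m/n'$ disjoint intervals $|i-j|\le T_1$ centred at such indices. So $H(\chi J)\preceq n'J_*^2/(mR)$, while the denominator is $\succeq mJ_*^2$. This proves \eqref{lam}.

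A translation of $(\xi_j)_{j\in G}$ by a fixed vector of length $O(r^{-\kappa}\sqrt n)$ adds $1$ to each $2\sigma_jQ''(t_j)$, $j\in G$, and so adds exactly $1$ to $\lambda_G$. Multiples of this vector act proportionally. Therefore \eqref{lam} has probability $\preceq K^2n'/(r^\kappa n^{3/2}R)\prec1$. Independence finishes the proof.
\end{proof}

\noindent{\bf Rational rotation numbers.}
Let $\omega=m/q$ in lowest terms. Suppose first that all orbits on $\Gamma$ are periodic. Since $t_j-t_{j-1}=(w_{j-1}+w_j)/g_j$, the times spent in $x>0$ and $x<0$ during one period have ratio $(1+a)/(1-a)$ and sum $m$. As $a$ is irrational, neither is an integer. So the even and the odd sites are different subsets of $\T$, and a thin tube has a window over one period. Its orbits are loops of cost zero. This contradicts Corollary~\ref{shat}(a) with $\ell\asymp1/\log N$ and $\Delta=1/N$.

Otherwise, take an interval of non-periodic points. Its orbits accumulate only on a finite set. For almost every $t_0$ in it, no site lies in that set, the derivatives $J_j=(f^j)'(t_0)$ exist and are summable, and $t_i=t_j$ in $\T$ implies $J_i=J_j$. Shrink the tube in Lemma~\ref{ident}, with $\vartheta=1$, and then let the range of indices exhaust $\Z$. We obtain $\sum\sigma_jQ''(t_j)J_j^2\ne0$, because $\zeta_j\equiv0$ would make $J$ constant. So some site coincides with no other, and a thin tube has a window over all of $\Z$. This tube has $\sum|I_j|\le2$, so its width is $O(1/N)$ within $N$ steps on both sides. This contradicts Corollary~\ref{shat}(b).

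From now on $\omega$ is irrational, all denominators $q$ tend to infinity with $N$, and $x,y$ denote exponents.

\medskip\noindent{\bf Counting wide intervals in a tube.}
Let $I(t,r)\subset X$ be the interval with centre $t$ and radius $r$, and put
\[
n(t;r,T)=\#\{|j|\le T:\ |f^jI(t,r)|\ge r/2\}.
\]
Let $Y$ be the $r/2$-neighbourhood of $\{t:n(t;r,T)\le n\}$. Then
\begin{equation}\label{visit}
\text{any $T$ consecutive sites of an orbit include at most $n$ points of $Y$.}
\end{equation}
Indeed, the tubes through the intervals $[t_j,t_j+r/2]$ with $t_j\in Y$ are nested. The widest has width at least $r/2$ at all these indices, and lies in the tube of some $I(t,r)$ with $n(t;r,T)\le n$.

For $x>0$ and $y\ge0$, let $\nu(x,y)\in[0,y]$ be the least $\nu$ such that $n(t;N^{-x},N^y)\preceq N^\nu$ typically. By \eqref{visit}, $\mu(Y)\le Cn/T$, and $\sum_{|j|\le T'}|f^jY\cap Z|\le Cn(1+T'/T)|Z|$ for measurable $Z$. Fubini's theorem and Markov's inequality now give, for $r'\le N^{-x}$ and $T'\succeq N^y$, the typical bounds
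\begin{equation}\label{typ}
\sum_{|j|\le T'}|f^jI(t,r')\cap Z|\preceq r'T'N^{\nu(x,y)-y}|Z|,\qquad\bar\mu(I(t,r'))\preceq r'N^{\nu(x,y)-y}.
\end{equation}
Here $I(t,r')$ is treated as a union of two intervals of half the radius. The same argument shows that $\nu$ is unchanged if $N^y$ is replaced by any $T\approx N^y$. It also shows that $\nu$ is nonincreasing in $x$, and that $0\le\nu(x,y')-\nu(x,y)\le y'-y$ for $y'\ge y$. Define
\[
\varphi(y)=\inf\{x>0:\nu(x,y)<x\}.
\]
For all $x>0$ and $y'\ge y$,
\begin{equation}\label{phi}
\varphi(y')\le\max\{x,\nu(x,y')\}\le\max\{x,\nu(x,y)+y'-y\}.
\end{equation}
In particular $\varphi$ is nondecreasing and $1$-Lipschitz, with $\varphi(0)=0$.

In the next two statements $q$ is a denominator and $q\le M\le q^+$, where $q$ and $M$ have finite exponents $y$ and $y'$. We fix $\varphi(y)<x'<x$ and a small $\eta>0$, and put $r=N^{-x}$, $n=N^{\nu(x,y')}$. By \eqref{typ}, the set
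\[
Z_0=\{t:\bar\mu(I(t,N^{-x'}))\ge1/10q\}
\]
is negligible. A \emph{period} is a block of $2q$ consecutive indices, and its \emph{head} consists of the first $\lfloor q/\log q\rfloor$ of them. A site of a period is \emph{good} for a set $Z\supset Z_0$ if it is within $rN^\eta$ of $X\setminus Z$, and at distance at least $rN^{-2\eta}$ both from the other sites of the period and from the closing intervals of the head.

\begin{lemma}\label{good}
Let $Z\supset Z_0$ be negligible. Some orbit has $\preceq M/q$ consecutive periods that together contain $\succeq nN^{-\eta}$ good sites.
\end{lemma}

\begin{proof}
Add to $Z$ the points $t$ with
\[
\sum_{|j|\le M\log^3N}|f^jI(t,rN^{-\eta})|>nrN^{-\eta/2}.
\]
By \eqref{typ}, $Z$ remains negligible. By \eqref{typ} and the minimality of $\nu$, there is $t\notin Z$ with $n(t;r,M)\succeq n$ whose tube $I_j=f^jI(t,r)$ satisfies
\[
\sum|I_j|\preceq nr,\qquad\sum|I_j\cap Z|\prec nr,
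\]
with sums over $|j|\le M\log^2N$. If $|I_j|\le rN^{-\eta}$, then $I_j$ lies in the set just added to $Z$.

Give $j$ the weight $(|I_j|/r)^{1-\vartheta}$, where $\vartheta>0$ is small. The indices $|j|\le M$ have total weight $\succeq n$. By H\"older's inequality, those with $I_j\subset Z$ have weight $\prec n$ when $\vartheta$ is small enough. Those with $|I_j|>rN^\eta$ have weight $\preceq nN^{-\vartheta\eta}$. Call the remaining indices ordinary. They are not heavy, and they satisfy $rN^{-\eta}\le|I_j|\le rN^\eta$.

The total weight is polynomial. So there is $M'\in[M,CM\log N]$ such that the weight of $|j|\le M'+2q$ is at most twice that of $|j|\le M'$. Cover $[-M',M']$ by consecutive periods with a uniformly random offset. An ordinary site $j$ of either boundary orbit is within $rN^{-2\eta}$ of only $O(1)$ closing intervals with $|i-j|<2q$, because its neighbourhood has mass less than $1/10q$. The probability that one of these belongs to a head is $O(1/\log q)$. Hence, for some offset, such sites and the end indices of the periods carry a fraction $o(1)$ of the weight.

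Sum Lemma~\ref{free}, with exponent $1-\vartheta$, over the periods. The remaining free ordinary indices have weight $\succeq n$. Each has weight at most $N^\eta$, and each gives a good site on one of the two boundary orbits.
\end{proof}

\begin{proposition}\label{one}
We have $\nu(x,y')\le3x$. If $y\ge x/2$, then
\[
y+\max\{\nu(x,y')-x,0\}\le(1+\kappa/3)x.
\]
\end{proposition}

\begin{proof}
Put $\Sigma=\min\{1,1/(nr)\}$. A period contains at most $N^{2\eta}/r$ good sites. Since $M\le q^+$, the closing intervals of all the periods in Lemma~\ref{good} have total length $\preceq1$. So some period containing a good site satisfies
\begin{equation}\label{cheap}
\sum|K_j|\le N^{4\eta}\Sigma.
\end{equation}

Consider all sites that are good for $Z_0$ in a period satisfying \eqref{cheap}. Their $2rN^\eta$-neighbourhood is not negligible, since otherwise we could add it to $Z$. Hence $\succeq N^{x-\eta}$ of them are $r$-separated. Take a dyadic $\ell$ between $rN^{-2\eta}/20$ and $rN^{-2\eta}/10$, and let $S$ consist of the nearest points of $\ell\Z$.

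Close each of these periods into a loop, by passing within its head from the orbit $(s_{j+2q}-m)$ to the orbit $(s_j)$. The modified sites stay in the closing intervals, so the good site stays isolated. A loop has $O(1)$ sites in any interval of $\bar\mu$-mass less than $1/10q$, so it comes near only $O(N^{x'})=o(\#S)$ points of $S$. By Corollary~\ref{shat}(a), any common polynomial bound $\Delta$ for the costs of these loops satisfies
\begin{equation}\label{cost}
\Delta\succeq N^{-C\eta}r^{2+\kappa}.
\end{equation}
Closing in one jump costs $\preceq N^{8\eta}\Sigma^2$. This gives the first claim.

Suppose that $y\ge x/2$ and the second claim fails. Then for some $x''$ slightly larger than $x$ and all small $\eta$, the mean length of the closing intervals in each head is $\preceq N^{-(1+\kappa/3)x''}$. Put $T=N^{\kappa x''/3}$. Since $\kappa<3/2$, we have $T\prec q$. So some $T$ consecutive closing intervals of the head have total length $\preceq N^{-x''}$. By Lemma~\ref{trans}, closing there costs $\preceq N^{-(2+\kappa)x''}$. This contradicts \eqref{cost} for small $\eta$.
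\end{proof}

\noindent{\bf Existence of regular segments.}

\begin{lemma}\label{holder}
There is $C$ such that $q^+\le q^C$ for all large denominators. Moreover, an interval of $X$ has polynomial length if and only if it has polynomial mass.
\end{lemma}

\begin{proof}
If the first claim fails, choose the ultrafilter so that $q\approx1$ and $q^+\approx N$. Proposition~\ref{one} with $y=0$, $y'=1$ and \eqref{phi} give $\varphi(1)=0$. Proposition~\ref{one} for the denominator $q^+$ then gives $1\le(1+\kappa/3)x$ for all small $x>0$, which is absurd.

Suppose $\mu(I)$ is polynomial. By the first claim, for a large enough polynomial $q$ every head has a closing interval inside $I$. A jump there costs $O(|I|^2)$. So $|I|$ is polynomial by \eqref{cost}.

Conversely, suppose that $|I|$ is polynomial and $\mu(I)$ is not. Take a small $\eta$ and a polynomial denominator $q\succ1$ with $|I|\ge q^{-\eta}$. The iterates $f^jI$, $|j|<q$, are disjoint in $X$. The set $Z$ where $\bar\mu(I(t,q^{-1-4\eta}))\ge1/10q$ has measure $O(q^{-4\eta})$. Hence some $I_0\subset I$ of length $r=q^{-1-10\eta}$ has a tube with
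\[
\sum_{|j|<q}|I_j|\le Cq^\eta r,\qquad\sum_{|j|<q}|I_j\cap Z|\le Cq^{-3\eta}r.
\]
Cut it on both sides of $0$ at indices where its width is $O(q^{\eta-1}r)$. The intervals shorter than $q^{-2\eta}r$ include the end intervals and all heavy ones, and they contribute $o(r^2)$ to $\sum|I_j|^2$. By Lemma~\ref{free} with $\vartheta=1$, some free index has $|I_j|\ge q^{-2\eta}r$. At most one other interval of the tube meets $5I_j$, and one of its endpoints differs from the corresponding endpoint of $I_j$ by at least $c_1|I_j|$. So there is a window of length $\succeq q^{-2\eta}r$. Corollary~\ref{shat}(b) gives $4\le2+\kappa+C\eta$, which is false.
\end{proof}

\begin{lemma}\label{reg}
Consider a period of an orbit on $\Gamma$, with $q\succ1$ polynomial. There is $k$, independent of $N$, such that among any $k$ disjoint subsegments of length at least two, one is regular.
\end{lemma}

\begin{proof}
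By Lemma~\ref{holder} there is a polynomial dyadic $\ell\le q^{-4}$ such that sites of equal parity are $20\ell$ apart. Put $\lambda=\ell^7$, and take $d=1$ in the definition of $\gamma_c$. We first show that
\begin{equation}\label{inj}
H(z)\le\lambda\|z\|_2^2\quad\Longrightarrow\quad\max_c|D\gamma_c(s)z|\ge\|z\|_2 .
\end{equation}
Let $\|z\|_2=1$. By \eqref{H} and Poincar\'e's inequality, $|\sum\sigma_jQ''(t_j)\hat z_j^2|\ge cq^{-2}$. Suppose all $|D\gamma_c(s)z|<1$. If another site $t_i$ is within $2\ell$ of $t_j$, choose $c$ within $2\ell$ of both; this gives $|\hat z_i-\hat z_j|<\ell$. Otherwise choose $c$ within $2\ell$ of $t_j$ and at least $3\ell$ from the other sites; this gives $|\hat z_j|<\ell$. The sum is then $O(q\ell)$, a contradiction.

Suppose that for every $k$ the inequality $H(z)\le\lambda\|z\|_2^2$ holds on a $k$-dimensional space $V$. Choose $c_1,\dots,c_k$ maximizing $|\det(D\gamma_{c_i}|_V)|$. By Cramer's rule and \eqref{inj}, $|D\gamma(s)z|_\infty\ge\|z\|_2/k$ on $V$. The configurations $s+z$ with $z\in V$ and $\|z\|_2\le\lambda$ have cost $O(\lambda^3)$, also after their endpoints are rounded to a fine polynomial grid. Moreover $\gamma(s+z)=\gamma(s)+D\gamma(s)z+O(\lambda^2\ell^{-2})$. So the tuple is flat, with $\Delta\approx\lambda^3$, $\varrho\approx\lambda$ and $B\approx q$. Proposition~\ref{flat} with $U=\T$ and $\theta=\ell$ gives $\lambda q\succeq\ell^{3+\kappa}$, which is false.

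Thus, for some $k$, one of any $k$ disjoint subsegments has $H\ge\lambda$. On it take a tube bounded by our orbit, with polynomial widths $v_j\le\lambda/(Nq)$. Such a tube exists by Lemma~\ref{holder}. Then $v$ is a Jacobi field for the averaged Hessian $H'$, and $\|H'-H\|\le C\lambda/(Nq)$. So corresponding principal minors of $H$ and $H'$ agree up to a factor $1+o(1)$, as do products of off-diagonal entries.

The Jacobi field with initial values $0,1$ is a quotient of such a minor by such a product. For $H'$ it is comparable to $v_0v_j\sum_{i<j}(v_iv_{i+1})^{-1}$, which is positive and polynomial for $j>0$. The same is therefore true for $H$. Adding the field that starts from the other end gives the required $J$.
\end{proof}

\begin{proposition}\label{two}
Let $y>0$ be the exponent of a denominator, and $x>\varphi(y)$. If $y_1>0$, $x_1>\varphi(y_1)$ and $3y_1+\kappa x_1\le\kappa x$, then
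\[
\nu(x,y)\le\max\{x_1,\ 2\kappa x/3-2(y_1-x_1)\}.
\]
\end{proposition}

\begin{proof}
Assume $\nu(x,y)>x_1$. Put $r=N^{-x}$, $n=N^{\nu(x,y)}$, $T_1=N^{y_1}$ and $n'=N^{x_1}$. Let $Z$ consist of $Z_0$ and the points $t$ with
\[
n(t;1/n',T_1)>n'\qquad\text{or}\qquad\sum_{|j|\le T_1}|f^jI(t,2rN^\eta)|>n'rN^\eta .
\]
Since $\nu(x_1,y_1)<x_1$, this set is negligible by \eqref{typ}. By Lemma~\ref{good} with $M=q$ and Lemma~\ref{reg}, some regular subsegment of a period contains $\succeq nN^{-\eta}$ good sites. By \eqref{visit}, at most $n'$ of them occur among $T_1$ consecutive indices. Discard those within $T_1$ steps of the ends.

For a remaining good site $t_j$, the tube through $[t_j,t_j+rN^\eta]$ has total width $O(n'rN^\eta)$ over $|i-j|\le T_1$. Apply Lemma~\ref{trans} with $\chi=1$ at $j,j+1$ and $\chi=0$ at $j\pm T_1$. The vector $z=\chi v/(rN^\eta)$ has $\hat z_j=1$ and
\[
H(z)+r^\kappa\|z\|_2^2\preceq n'^2T_1^{-3}+N^{C\eta}n'^{\,2+\kappa}r^\kappa\preceq N^{C\eta}n'^2T_1^{-3}.
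\]
Proposition~\ref{soft} gives $-\kappa x+\frac32\nu(x,y)+3y_1-2x_1\le x_1+C\eta$. Let $\eta\to0$.
\end{proof}

\noindent{\bf End of the proof of Theorem C.}
Put $D=1+\kappa/3$. Given $y''>0$, choose consecutive denominators with $q\le N^{y''}<q^+$. The exponent $y$ of $q$ is positive by Lemma~\ref{holder}. Let $x$ decrease to $\varphi(y)\le y$ in Proposition~\ref{one}, and use \eqref{phi}. We obtain
\begin{equation}\label{step}
y\le D\varphi(y),\qquad\varphi(y'')\le D\varphi(y).
\end{equation}
In particular $\varphi>0$ on $(0,\infty)$, and
\[
u:=\inf_{y>0}\frac y{\varphi(y)}-1\in[0,\kappa/3].
\]

Fix $y'>0$ that is least among the points where $\varphi$ takes the value $\varphi(y')$. Such points suffice to compute $u$. Take $y$ as above for $y''=y'-\eta$, and put $x=\varphi(y)$. Then $x<\varphi(y')\le Dx+\eta$ by \eqref{step}.

Let $x_1=\kappa x/6$ and $y_1=(1+u)x_1$. Then $\varphi(y_1)\le x_1$, and
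\[
3y_1+\kappa x_1\le(3+2\kappa)\kappa x/6<\kappa x .
\]
So Proposition~\ref{two} applies after $x$ and $x_1$ are increased by arbitrarily small amounts. In the limit its bound is $\kappa(2-u)x/3$. Since $\varphi(y')>x$, inequality \eqref{phi} gives $\varphi(y')\le\kappa(2-u)x/3+y'-y$. As $y\ge(1+u)x$,
\[
y'-\varphi(y')\ge\bigl(Du+1-2\kappa/3\bigr)x\ge\Bigl(u+\frac{3-2\kappa}{3+\kappa}\Bigr)(\varphi(y')-\eta).
\]
Let $\eta\to0$, divide by $\varphi(y')$, and take the infimum over $y'$. We get $u\ge u+(3-2\kappa)/(3+\kappa)$, which is impossible because $\kappa<3/2$. Hence $\Gamma$ does not exist. \qed

\section{Bounded and escaping solutions: Proof of Proposition~\ref{dich}}\label{last}

We return to the notation of Section~\ref{main}. The function $\dot u^2/2+|u|-au$ is proper, and on $[t_{j-1},t_j]$ it differs from $E_j$ by at most $2\|P\|_\infty$. Also $|E_{j+1}-E_j|\le2\|P\|_\infty$. An unbounded solution therefore gives orbit segments of $F$ or $F^{-1}$ that go from a fixed level to arbitrarily high ones. Since $F$ preserves the region above an invariant circle, the first assertion follows.

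Now suppose there is no invariant circle in $\{E\ge c\}$, with $c$ large. We need an orbit that never returns to low energies, where $F$ is not defined. The following construction is in the spirit of the connecting orbits of Mather \cite{Ma} and the pseudographs of Bernard \cite{Be}.

Let $\gamma:X\to[c,\infty)$ be bounded, upper semicontinuous and left continuous. For each $s'$, let $s_*(s')$ be the least $s$ with $-\partial_1L(s,s')\le\gamma(s)$, and put $\Psi\gamma(s')=\partial_2L(s_*(s'),s')$. By left continuity, equality holds at $s_*$. So the graph of $\Psi\gamma$ lies in the image under $F$ of the graph of $\gamma$. By the twist condition, $s_*$ is nondecreasing and left continuous. Hence $\Psi\gamma$ is again upper semicontinuous and left continuous, and $F$ maps $\{E_*\le E\le\gamma\}$ into $\{E\le\Psi\gamma\}$. Moreover $s'-s_*(s')$ oscillates by at most $1$ on each component of $X$.

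Put $\gamma_0=c$ and $\gamma_{n+1}=\max\{\gamma_n,\Psi\gamma_n\}$. If this sequence were bounded, no orbit could go from below $c$ to above that bound, contrary to Birkhoff's theorem. So $\sup\gamma_n\to\infty$, and the bound on the oscillation gives $\inf\gamma_n\to\infty$.

Every point of the graph of $\gamma_{n+1}$ is a point of the graph of $\gamma_n$ or the image of one. By compactness there is an infinite sequence $z_n$, in the closures of these graphs, with $z_{n+1}\in\{z_n,F(z_n)\}$. After deleting repetitions it is an orbit in $\{E\ge c\}$ whose energy tends to infinity. The corresponding solution satisfies $|x|+|\dot x|\to\infty$. \qed

\end{document}
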